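\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Interpolation percolation, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zerner determined when a path, or the graph of a continuous function, can be threaded through countably many vertical lines whose openings are independent stationary random sets. We give a short elementary proof of his criterion in its full generality. Instead of approximating the function scale by scale, we write down its modulus of continuity first and then choose its values one at a time.
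\end{abstract}
\maketitle

\section{Introduction}
In lattice percolation a path which crosses a bounded region has only finitely many obstacles to avoid. In \textit{interpolation percolation}, introduced by Zerner \cite{Ze11}, the obstacles are vertical walls with random openings, and these walls may be dense in the plane. Any finite number of them can be passed. The difficulty is to pass all of them without losing continuity. In this note we give a simpler proof of Zerner's criterion for when this can be done. We begin by recalling the model.

Let $\X\subset\R$ be countably infinite and let $\Y_x$, $x\in\X$, be a.s.\ non-empty random closed subsets of $\R$, defined on a complete probability space $(\Omega,\F,P)$. We put $\Y_x:=\R$ for $x\notin\X$ and study the set
\[
V:=\{(x,y)\in\R^2\mid y\in\Y_x\}.
\]
Two hypotheses will be in force.
\begin{itemize}
\item[] (IND)\quad The random sets $\Y_x$, $x\in\X$, are independent.
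\item[] (1STAT)\quad For each $x\in\X$, the probability that $\Y_x$ meets a given compact interval depends only on the length of the interval.
\end{itemize}
Both hold in the following special case.
\begin{itemize}
\item[] (PPP)\quad (IND) holds, and for each $x\in\X$ the set $\Y_x$ is a Poisson point process of constant intensity $\la_x>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1]{Ze11}}]\label{poisson}
For bounded $\X$ and under (PPP), the probability that $V$ is path-connected equals $1$ if $\sum_{x\in\X}e^{-\la_x\eps}$ is finite for every $\eps>0$, and equals $0$ if not.
\end{theorem}

In Section \ref{proofs} we prove Zerner's general form of this result, Theorem \ref{general}. It allows unbounded $\X$, assumes only (IND) and (1STAT), and also gives the probability of
\[
C:=\{\mbox{$V$ contains the graph of a continuous function $f:\R\to\R$}\}.
\]

\begin{rem}\label{idea}{\rm {\bf (What is simpler)}
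To pass the $n$-th wall one may have to move a function by some amount $\eps_n$. These amounts tend to $0$ but need not be summable, so one has to keep the corrections from piling up. In \cite{Ze11} this is done as in L\'evy's construction of Brownian motion. The walls are sorted into finite layers by dyadic scale, piecewise linear functions are built layer by layer subject to five simultaneous conditions, and $f$ is their uniform limit.

We need neither layers nor approximating functions. We fix a modulus of continuity $\rho$, take the walls in any order, and choose an opening $(x_n,y_n)$ in each, subject to the single condition $|y_i-y_j|\le\rho(x_i-x_j)$. Since $\rho$ is a square root, it satisfies the triangle inequality with room to spare, and this room always contains an opening of the next wall.

For the converse we note that the height at which a path first reaches a vertical line has one-sided limits. This replaces the reflection and the last-exit time used in \cite{Ze11}.}
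\end{rem}

\begin{rem}\label{credit}{\rm {\bf (Connections to earlier work)}

(a) (Probabilistic part) From \cite{Ze11} we keep the use of the Borel--Cantelli lemma, the reduction to joining two points by a graph, and, in the converse, the localization at a point $\xi$ followed by a countable union of null events.

(b) (Extension of functions) Extending a real function to one more point by intersecting intervals is classical, see e.g.\ \cite{AP56}. Formula (\ref{mcshane}) is McShane's \cite{Mc34}. What is added here is a choice of modulus for which the new value can be taken in a prescribed, possibly finite, set.

(c) (Snowflakes) That a power $d^\alpha$, $0<\alpha<1$, of a metric $d$ satisfies a strengthened triangle inequality like (\ref{room}) is well known in metric geometry, see \cite{LRW16} and \cite{DT25}.

(d) (Continuous selections) A theorem of Michael and Pixley \cite[Theorem 1.1]{MP80} implies that a lower semicontinuous map from $\R$ to the non-empty closed subsets of $\R$ has a continuous selection if all but countably many of its values are convex. The statement of Lemma \ref{select} can be deduced from this, so our contribution there is the proof. The theorem in \cite{MP80} again rests on successive approximation, and we do not use it.}
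\end{rem}

\section{Results and proofs}\label{proofs}
For $x\in\X$ and $z\in\R$ let $D_x(z):=\dist(z,\Y_x)$. As $\Y_x$ is closed, $D_x(z)>\eps$ means that $\Y_x$ misses $[z-\eps,z+\eps]$. Hence under (1STAT), for every $\eps>0$,
\begin{equation}\label{p}
p_x(\eps):=P[D_x(0)>\eps]=P[D_x(z)>\eps]\qquad\mbox{for all $z\in\R$.}
\end{equation}
Under (PPP) we have $p_x(\eps)=e^{-2\la_x\eps}$. Thus Theorem \ref{poisson} is a special case of the next result.

\begin{theorem}[{\cite[Theorem 4]{Ze11}}]\label{general}{\rm\bf (Paths and continuous functions)}
Under (IND) and (1STAT), both $P[C]$ and $P[V\mbox{ is path-connected}]$ are equal to $1$ if
\begin{equation}\label{sum}
\sum_{x\in\X\cap[-m,m]}p_x(\eps)<\infty\qquad\mbox{for all $m\in\N$ and $\eps>0$,}
\end{equation}
and both are equal to $0$ if (\ref{sum}) fails.
\end{theorem}

The interpolating functions come from a deterministic lemma.

\begin{lemma}\label{select}{\rm\bf (One point at a time)}
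Let $x_1,x_2,\ldots$ be distinct real numbers and let $Y_1,Y_2,\ldots$ be non-empty closed subsets of a compact interval $J$ such that
\[
\eps_n:=\max_{z\in J}\dist(z,Y_n)\to0\qquad\mbox{as $n\to\infty$.}
\]
Then there is a continuous $f:\R\to\R$ with $f(x_n)\in Y_n$ for all $n$.
\end{lemma}

\begin{proof}
For $t\in\R$ set
\begin{equation}\label{rho}
\rho(t):=\sup_{1\le i<n}\ 4\eps_n\sqrt{\min\left\{1,\frac{|t|}{|x_n-x_i|}\right\}},
\end{equation}
where the supremum runs over all pairs $(i,n)$. This function is even, and $\rho(x_n-x_i)\ge4\eps_n$ for $i<n$. Moreover, $\rho(t)\to0=\rho(0)$ as $t\to0$, since each term in (\ref{rho}) tends to $0$ and, for any $\delta>0$, only finitely many pairs have $4\eps_n>\delta$. The square of each term is subadditive in $t$, hence so is $\rho^2$. Since $\sqrt{a^2+b^2}\le a+b/2$ for $a\ge b\ge0$, we get
\begin{equation}\label{room}
\rho(s+t)\le\rho(s)+\rho(t)-\tfrac12\min\{\rho(s),\rho(t)\}\qquad(s,t\in\R).
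\end{equation}

We now choose $y_n\in Y_n$ recursively such that
\begin{equation}\label{inv}
|y_i-y_j|\le\rho(x_i-x_j)\qquad\mbox{for all $i,j$.}
\end{equation}
Take any $y_1\in Y_1$. Suppose that $y_1,\ldots,y_{n-1}$ satisfy (\ref{inv}), and write $r_i:=\rho(x_n-x_i)\ge4\eps_n$ for $i<n$. By (\ref{inv}) and (\ref{room}),
\[
|y_i-y_j|\le r_i+r_j-2\eps_n=(r_i-\eps_n)+(r_j-\eps_n)\qquad(i,j<n).
\]
So the closed intervals with center $y_i$ and radius $r_i-\eps_n$, $i<n$, intersect pairwise. Each of them also meets $J$, at $y_i$. Finitely many pairwise intersecting compact intervals have a common point, namely the largest of their left endpoints. Hence there is $z\in J$ with $|z-y_i|\le r_i-\eps_n$ for all $i<n$. Choose $y_n\in Y_n$ with $|y_n-z|\le\eps_n$. Then $|y_n-y_i|\le r_i$ for all $i<n$, as required.

Finally, let
\begin{equation}\label{mcshane}
f(x):=\inf_{n\ge 1}\big(y_n+\rho(x-x_n)\big)\ \ge\ \min J.
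\end{equation}
Then $f(x_n)=y_n$ by (\ref{inv}), and $|f(x)-f(x')|\le\rho(x-x')$ by (\ref{room}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that (\ref{sum}) holds. Using (\ref{p}), apply the Borel--Cantelli lemma to the events $\{D_x(z)>\eps\}$, $x\in\X\cap[-m,m]$, for all $m\in\N$ and all rational $z$ and $\eps>0$. It shows that a.s.
\begin{equation}\label{finite}
\begin{array}{l}
\mbox{for every interval $I$ of positive length and every $m\in\N$,}\\
\mbox{$\Y_x$ meets $I$ for all but finitely many $x\in[-m,m]$.}
\end{array}
\end{equation}
Fix a realization in which (\ref{finite}) holds and no $\Y_x$ is empty.

Let $(x_1,y_1),(x_2,y_2)\in V$ with $x_1<x_2$, and let $x_3,x_4,\ldots$ enumerate the points of $\X\cup\Q$ strictly between $x_1$ and $x_2$. By (\ref{finite}) only finitely many $\Y_{x_n}$ miss $[0,1]$. So there is a compact interval $J\supseteq[0,1]$ which contains $y_1$ and $y_2$ and meets every $\Y_{x_n}$. Put
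\[
Y_1:=\{y_1\},\qquad Y_2:=\{y_2\},\qquad Y_n:=\Y_{x_n}\cap J\quad(n\ge3).
\]
If we cut $J$ into $k$ intervals of length $|J|/k$ then, by (\ref{finite}), $Y_n$ meets all of them for all large $n$, and then $\eps_n\le|J|/k$. Thus $\eps_n\to0$, and Lemma \ref{select} yields a continuous function whose graph over $[x_1,x_2]$ joins the two given points inside $V$.

Two points of $V$ on a common vertical line can both be joined to a point of $V$ off that line. So $V$ is path-connected. Picking $b_k\in\Y_k$ and joining $(k,b_k)$ to $(k+1,b_{k+1})$ for all $k\in\Z$ shows that $C$ occurs.

\medskip
Now suppose that the sum in (\ref{sum}) diverges for some $m$ and $\eps$. By compactness it diverges in every neighborhood of some $\xi\in[-m,m]$, and it still does so if the term $x=\xi$ is omitted. For $q,r\in\Q$ and $k\ge1$ let
\[
E_{q,r,k}:=\bigcap_{x\in\X\cap(\xi-1/k,\,\xi)}\{D_x(q)\le\eps\}\ \cap\bigcap_{x\in\X\cap(\xi,\,\xi+1/k)}\{D_x(r)\le\eps\}.
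\]
By (IND) and (\ref{p}),
\[
P[E_{q,r,k}]=\prod_{x\in\X:\ 0<|x-\xi|<1/k}\big(1-p_x(\eps)\big)=0.
\]

If $C$ occurs, then there is a path $(\gamma_1,\gamma_2):[0,1]\to V$ with $\gamma_1(0)<\xi<\gamma_1(1)$. The same is true if $V$ is path-connected, since $V\supseteq(\R\setminus\X)\times\R$. For $\gamma_1(0)<x<\gamma_1(1)$ let
\[
\tau(x):=\min\{t\mid\gamma_1(t)=x\}\qquad\mbox{and}\qquad g(x):=\gamma_2(\tau(x))\in\Y_x.
\]
By the intermediate value theorem $\tau$ is well-defined and increasing. Since $\gamma_2$ is continuous, $g$ therefore has finite one-sided limits $g(\xi-)$ and $g(\xi+)$. Choose $q,r\in\Q$ with $|q-g(\xi-)|<\eps$ and $|r-g(\xi+)|<\eps$. Then $E_{q,r,k}$ occurs for all large integers $k$. Hence both $C$ and $\{V\mbox{ is path-connected}\}$ lie in a countable union of null events. By completeness they are null events themselves.
\end{proof}

\begin{rem}{\rm {\bf (H\"older functions)}
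The function in Lemma \ref{select} has the explicit modulus of continuity (\ref{rho}). For example, if $0<\alpha\le1/2$ and $\eps_n\le c|x_n-x_i|^\alpha$ for all $i<n$, then $|f(x)-f(x')|\le4c|x-x'|^\alpha$, because $\sqrt{\min\{1,u\}}\le u^\alpha$ for $u\ge0$. Zerner asks when H\"older continuous interpolating functions exist \cite[Open Problem 5(b)]{Ze11}. The condition above is only sufficient and does not settle that question.}
\end{rem}

\begin{thebibliography}{LRW16}

\bibitem[AP56]{AP56} N.~Aronszajn and P.~Panitchpakdi. Extension of uniformly continuous transformations and hyperconvex metric spaces. \textit{Pacific J. Math.} \textbf{6} (1956), 405--439.

\bibitem[DT25]{DT25} E.~Durand-Cartagena and J.~T.~Tyson. Metric spaces with small rough angles and the rectifiability of rough self-contracting curves. arXiv:2504.03362 (2025).

\bibitem[LRW16]{LRW16} E.~Le Donne, T.~Rajala and E.~Walsberg. Isometric embeddings of snowflakes into finite-dimensional Banach spaces. arXiv:1609.03377 (2016).

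\bibitem[Mc34]{Mc34} E.~J.~McShane. Extension of range of functions. \textit{Bull. Amer. Math. Soc.} \textbf{40} (1934), 837--842.

\bibitem[MP80]{MP80} E.~Michael and C.~Pixley. A unified theorem on continuous selections. \textit{Pacific J. Math.} \textbf{87} (1980), 187--188.

\bibitem[Ze11]{Ze11} M.~P.~W.~Zerner. Interpolation percolation. \textit{Electron. J. Probab.} \textbf{16} (2011), 981--1000. Statements are numbered as in arXiv:1007.5327.

\end{thebibliography}

\end{document}
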